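# Polygonal eigensets and concurrent diameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Protasov proved that every convex polygon with at most five vertices is, after a translation, an eigenset of an irreducible linear switching system, and that some hexagon is not. We give a short, self-contained proof. It reduces the problem to finding concurrent affine diameters, one from each vertex. This also gives an exact criterion for all polygons and an explicit counterexample for every $n\ge6$. An independent last section gives a short proof of Protasov's existence theorem for eigensets.

## 1. Introduction

A *system* is a nonempty compact convex set $\mathcal A$ of real $d\times d$ matrices. Its *trajectories* are the solutions of $\dot x=A(t)x$, where $A(\cdot)$ is measurable with values in $\mathcal A$. It is *irreducible* if its matrices have no common invariant subspace other than $\{0\}$ and $\mathbb R^d$.

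Let $G_t$ be the closure of the set of fundamental matrices at time $t$. For a compact set $M$, the set $G_tM$ is the closure of the set reachable from $M$ in time $t$. A nonempty compact set $M\ne\{0\}$ is an *eigenset* with *eigenvalue* $\alpha$ if $G_tM=e^{\alpha t}M$ for all $t\ge0$.

Replacing $\mathcal A$ by $\mathcal A-\alpha I$ makes the eigenvalue zero. As in [5, §§2, 3 and 8.1], the normalized system is required not to contain the zero matrix. Thus a convex polygon $P\subset\mathbb R^2$ is *realizable* if some irreducible system satisfies
$$0\notin\mathcal A,\qquad G_tP=P\quad(t\ge0).$$
Zero must be excluded, since otherwise every invariant polygon would be an eigenset. Invertible linear maps preserve realizability, so having a realizable isometric copy is the same as having a realizable translate.

**Theorem 1.** *For $n=3,4,5$, every convex $n$-gon has a realizable translate. For every $n\ge6$, some convex $n$-gon has none.*

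### Previous work

Viscovini [7] introduced eigensets and proved their existence under an accessibility hypothesis. Protasov [5] removed that hypothesis and proved Theorem 1 for $n\le6$ [5, §8.3]. His abstract announces the negative statement for all $n\ge6$.

His is the only proof I know. It constructs systems separately for triangles, quadrilaterals and three classes of pentagons, and uses a perturbation lemma to make them irreducible. For the hexagon, it first locates the origin using Barabanov norms [1], a theorem on semigroups with constant spectral radius [6], and an analysis of tangent cones. It then excludes the remaining positions case by case.

Several ideas below come from [5]:

- moving points by "compressions" $Q-I$, where $Q$ is a projection;
- the fact that each vertex lies in the kernel of a matrix of the system, which forces a pair of parallel supporting lines;
- the use of angle sums, and the choice of a vertex or a crossing of diagonals as the origin.

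### What is new

The main simplification is that the necessary condition at the vertices is also **sufficient**, with the system given by one formula for all polygons. Its necessity has a direct proof that needs no information about the position of the origin. What remains is elementary geometry: one sentence each for triangles and quadrilaterals, two short cases for pentagons, and one example covering every $n\ge6$.

Sections 2 and 3 contain the whole proof and use no result from [1], [5] or [6]. Sections 4 and 5 are complements.

## 2. Reduction to geometry

A *diameter* of $P$ will mean an affine diameter: a segment $[p,q]\subset P$ such that some nonzero linear functional attains its maximum over $P$ at $p$ and its minimum at $q$. Equivalently, $p$ and $q$ lie on two distinct parallel supporting lines. Every vertex is an endpoint of some diameter.

Call a point $o$ a **hub** of $P$ if every vertex is an endpoint of a diameter whose line passes through $o$. The origin is a hub if and only if

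$$\text{for each vertex } v\ne0 \text{ there is a linear projection } Q \text{ onto } \mathbb Rv \text{ with } QP\subset P. \tag{$*$}$$

Indeed, given the diameter, project onto it along its two supporting lines. Conversely, write $Qx=f(x)v$. The segment $QP\subset P$ contains the vertex $v$, so $v$ is one of its endpoints. Since $f\circ Q=f$, its endpoints maximize and minimize $f$ on $P$.

**Proposition.** *Let $P$ be a convex polygon.*

(a) *If $P$ is realizable, then the origin is a hub.*

(b) *If the origin is a hub, and is a vertex or an interior point of $P$, then $P$ is realizable.*

**Proof of (a).** Fix a vertex $v\neq0$. For each $t>0$ there is $\Pi_t\in G_t$ with $v\in\Pi_tP\subset P$. Since $v$ is extreme in $P$, it is the image under $\Pi_t$ of a vertex. For small $t$ this vertex is $v$ itself, because $\Pi_t\to I$.

Time averages of $A(\cdot)$ belong to $\mathcal A$, so $\Pi_t=I+tA_t+O(t^2)$ with $A_t\in\mathcal A$. Hence $A_tv\to0$. By compactness, $Av=0$ for some $A\in\mathcal A$.

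The matrix $A$ is singular and nonzero. With $\tau=\operatorname{tr}A$, we have $A^2=\tau A$ and therefore
$$e^{tA}=I+\Big(\int_0^te^{\tau s}\,ds\Big)A .$$
These matrices map $P$ into itself, so they are bounded, which forces $\tau<0$. Their limit $Q=I-A/\tau$ is a projection onto $\ker A=\mathbb Rv$ with $QP\subset P$. This is $(*)$. ∎

**Proof of (b).** Take
$$\mathcal A=\{B-I:\ BP\subset P,\ \operatorname{tr}B\le1\}.$$
This set is compact and convex. Its matrices have negative trace, so $0\notin\mathcal A$.

If the origin is interior, all small matrices $B$ are allowed. If it is a vertex, all maps $Bx=f(x)p$ are allowed, where $p\in P$ and $f$ is linear with $0\le f\le1$ on $P$. Such $p$ span the plane and such $f$ span its dual. In both cases the allowed $B$ span all matrices, so $\mathcal A$ is irreducible.

*Trajectories starting in $P$ stay in $P$.* They satisfy
$$x(t)=e^{-t}x(0)+\int_0^te^{s-t}B(s)x(s)\,ds .$$
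The weights on the right are positive and have total mass one. Thus the Picard iterates for this equation, starting from the constant $x(0)$, take values in $P$, and so does their limit.

*Every point of $P$ is reached from $P$ in any prescribed time.* Call $x\in P$ a *rest point* if $Ax=0$ for some $A\in\mathcal A$. It suffices to reach every point of $P$ from a rest point. We can then lengthen the trajectory by waiting at its start, or shorten it by starting later.

If $Q$ is a projection of rank at most one with $QP\subset P$, then $Q-I\in\mathcal A$ and
$$e^{t(Q-I)}x=Qx+e^{-t}(x-Qx).$$
So we can move from $x$ along the whole segment $[x,Qx)$. The origin is a rest point, and by $(*)$ so is every vertex. Using $Q=0$ to move radially inward, we need only reach the points of each side $[u,v]$ that does not contain the origin.

Choose linear coordinates with $u=(1,0)$ and $v=(0,1)$. Then $h(x)=x_1+x_2\le1$ on $P$. Let $z$ minimize $h$ on $P$, so that $h(z)\le0$.

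We may assume $z_1,z_2\le0$. Indeed, suppose for instance that $z_2>0$, and let $Qx=(x_1+cx_2,0)$ be the projection that $(*)$ gives for $u$. From $Qv\in P$ we get $c\le1$, so $h(Qz)\le h(z)$. Then $Qz$ is a minimizer with nonpositive coordinates.

Hence $z=h(z)w$ for some $w\in[u,v]$. The projection $Rx=h(x)w$ maps $P$ onto $[z,w]\subset P$, and $Ru=Rv=Rw=w$. Thus $w$ is a rest point, and the segments $[u,w)$ and $[v,w)$ are reached from the rest points $u$ and $v$. ∎

## 3. Proof of Theorem 1

We use an elementary angle test.

> A side or diagonal $pq$ is a diameter if and only if, in each of the one or two pieces into which it divides $P$, the angles at $p$ and $q$ sum to at most $\pi$.

To check it, let these angles be $\alpha,\beta$ in one piece and $\alpha',\beta'$ in the other, with $\alpha'=\beta'=0$ for a side. The inclinations to $pq$ of the supporting lines at $p$ and $q$ fill $[\alpha,\pi-\alpha']$ and $[\beta',\pi-\beta]$, respectively. These intervals meet exactly when $\alpha+\beta\le\pi$ and $\alpha'+\beta'\le\pi$.

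For $n\le5$ we find a hub that is a vertex or an interior point. Translating it to the origin makes $P$ realizable by part (b).

**Triangles.** All sides are diameters, so any vertex is a hub.

**Quadrilaterals.** Each diagonal cuts $P$ into two triangles and so is a diameter, which makes their crossing point a hub.

**Pentagons.** Label the vertices $a,b,c,d,e$ in cyclic order. Call a side *long* if it is a diameter, that is, if its two angles sum to at most $\pi$. We need two facts.

1. Two disjoint sides cannot both be long, because the five angles sum to $3\pi$ and each is less than $\pi$.
2. If a side is not long, the diagonal disjoint from it is a diameter. Indeed, this diagonal cuts $P$ into a triangle and a quadrilateral, and the two angles of the quadrilateral away from the diagonal sum to more than $\pi$.

*Suppose two sides are long.* By fact 1 they are adjacent, say $ab$ and $bc$, and neither $cd$ nor $ea$ is long. By fact 2, $be$ and $bd$ are diameters. So $b$ is joined to every other vertex by a diameter, and $b$ is a hub.

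*Otherwise, label the vertices so that no side except possibly $ab$ is long.* By fact 2, $ac$ and $be$ are diameters. They cross at an interior point $o$. This point lies on $ac$ between $a$ and $ac\cap bd$, and hence in the triangle $abd$.

Since $bc$ and $ea$ are not long, the distance from the line $ab$ increases along both paths $b,c,d$ and $a,e,d$. So $d$ is the vertex farthest from that line, and every segment from $d$ to the side $ab$ is a diameter. One of these segments contains $o$. Hence $o$ is a hub.

**Counterexamples for $n\ge6$.** Take the vertices
$$a=(0,0),\qquad b=(1,0),\qquad p_j=(j,\;n^2-j^2)\quad(j=n-3,\dots,1,0).$$
The successive side vectors are
$$(1,0),\qquad(n-4,\,6n-9),\qquad(-1,\,2j-1)\ \ (j=n-3,\dots,1),\qquad(0,-n^2).$$
Their arguments increase strictly in $[0,2\pi)$, so this is a convex $n$-gon. It lies in the first quadrant.

Since $n\ge6$, the sides at $p_1$ and $p_2$ have outer normals $(1,1)$, $(3,1)$ and $(5,1)$. A nonzero functional maximized at $p_1$ or $p_2$ therefore has positive coefficients, and is minimized only at $a$. So the only diameters ending at these two vertices are $p_1a$ and $p_2a$, and the only possible hub is $a$.

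But $ab$ is not a diameter, because the angle at $a$ is right and the angle at $b$ is obtuse. Thus there is no hub, and by part (a) no translate is realizable. ∎

## 4. An exact criterion

**Corollary.** *A convex polygon has a realizable translate if and only if it has a hub. If $P$ has at least five vertices, then $P-o$ is realizable if and only if $o$ is a hub of $P$.*

**Proof.** By Sections 2 and 3, it suffices to show that $n\le4$ whenever some hub $o$ is neither a vertex nor an interior point.

Suppose $o$ lies in the relative interior of a side. Each vertex off that side is joined to $o$ by a diameter, so it is at maximal distance from the line of the side. There are at most two such vertices.

Suppose $o\notin P$. Each of the two supporting lines through $o$ contains a vertex, and hence a diameter. So two disjoint sides are diameters. By the angle test, the exterior angles at their four endpoints sum to at least $2\pi$. There can be no further vertex. ∎

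## 5. Existence of eigensets

The general existence theorem [5, §4] also has a short proof. The proof in [5] uses Barabanov norms for irreducible systems and an induction over block triangular forms for the others. The construction below treats all systems at once. It is a version for sets of the classical construction of approximate eigenvectors by slowly varying weights.

The *Lyapunov exponent* $\sigma(\mathcal A)$ is the infimum of the $\beta$ such that every trajectory is $O(e^{\beta t})$.

**Theorem 2** (Protasov). *Every system in $\mathbb R^d$ has an eigenset with eigenvalue $\sigma(\mathcal A)$. It has at most $d-1$ other eigenvalues, all smaller, and no others if it is irreducible.*

**Proof.** We have $G_sG_t=G_{s+t}$, so $N(t)=\max_{\Pi\in G_t}\|\Pi\|$ is submultiplicative. By Fekete's lemma, $t^{-1}\log N(t)$ tends to its infimum, which is finite. Shift $\mathcal A$ by a multiple of $I$ to make this limit zero. Then $1\le N(t)\le e^{Ct}$ for some $C\ge0$, and $N(t)=e^{o(t)}$.

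*Zero is an eigenvalue.* Let $D$ be the closed unit ball. For $k\ge1$ put
$$w_k(t)=e^{-|t-k^2|/k},\qquad K_k=\overline{\bigcup_{t\ge0}w_k(t)\,G_tD}.$$
The set $K_k$ is compact, and its radius $r_k=\max_{x\in K_k}\|x\|$ is at least $N(k^2)\ge1$. For fixed $s\ge0$,
$$G_sK_k=\overline{\bigcup_{t\ge s}w_k(t-s)\,G_tD}.$$
The ratio $w_k(t-s)/w_k(t)$ lies between $e^{-s/k}$ and $e^{s/k}$. The terms of $K_k$ with $t<s$ lie within distance $e^{s/k-k+Cs}$ of the point $0\in G_sK_k$. So the Hausdorff distance satisfies
$$d_H(G_sK_k,K_k)\le(e^{s/k}-1)\,r_k+e^{s/k-k+Cs}=o(r_k)\qquad(k\to\infty).$$
The nonempty compact subsets of $D$ form a compact metric space under $d_H$. Hence a subsequence of $K_k/r_k$ converges to a set $M$ of radius one. Since $K\mapsto G_sK$ is continuous, $G_sM=M$ for every $s\ge0$.

*The other eigenvalues.* Any eigenvalue $\beta$ satisfies $e^{\beta t}\le N(t)$, so $\beta\le0$. Define
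$$V_\alpha=\Big\{x:\ \sup_{t\ge0,\ \Pi\in G_t}e^{-\alpha t}\|\Pi x\|<\infty\Big\}.$$
These subspaces increase with $\alpha$. They are invariant under every $e^{sA}$ with $A\in\mathcal A$ and $s\ge0$, and hence under $\mathcal A$. Expanding in a basis gives $\|\Pi x\|\le C_\alpha e^{\alpha t}\|x\|$ for all $x\in V_\alpha$ and $\Pi\in G_t$.

Thus an eigenset with eigenvalue $\beta$ lies in $V_\alpha$ exactly when $\beta\le\alpha$. Distinct eigenvalues therefore give a strictly increasing chain of nonzero invariant subspaces. Such a chain has at most $d$ members, and only one if $\mathcal A$ is irreducible.

*Finally, $\sigma(\mathcal A)=0$.* This is a standard compactness argument; compare [2]. Clearly $\sigma\le0$. By Filippov's theorem [3], the set of fundamental matrices at time $t$ is closed when $\mathcal A$ is compact and convex.

Suppose $\sigma<0$. Then every sequence in $G_1$ comes from a switching law, and so has an initial product with $\|\Pi_j\cdots\Pi_1\|<\tfrac12$. By compactness of $G_1^{\mathbb N}$ (Tychonoff's theorem [4]), the length $j$ can be bounded independently of the sequence. Cutting long products into such blocks gives $N(k)\to0$, contrary to $N\ge1$. ∎
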